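\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{openproblem}[thm]{Open Problem}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{frontmatter}
\title{The orders of vertex-transitive self-complementary 3-uniform hypergraphs and two-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 3-uniform hypergraph is self-complementary if some permutation of its vertices exchanges edges and non-edges. Poto\v{c}nik and \v{S}ajna determined the odd orders of vertex-transitive hypergraphs of this kind, and left the even case open. Here all orders are determined. It is proved that a vertex-transitive self-complementary 3-uniform hypergraph on $n$ vertices exists if and only if $n=cm$, where $m$ is an odd sum of two squares, and $c$ is $1$, $2$, $q+1$ for a prime power $q\equiv1\pmod 4$, or $q(q-1)$ for a prime power $q\equiv3\pmod4$. The last family contains new orders, the smallest being $506$. Every possible order is attained by a two-graph, and the possible orders have density zero. The proof of necessity uses the classification of finite simple groups.
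\end{abstract}
\end{frontmatter}

\section{Introduction}

A regular self-complementary graph on $n$ vertices exists exactly when $n\equiv1\pmod4$. Vertex-transitivity is much more restrictive. Rao~\cite{rao} constructed a vertex-transitive self-complementary graph of every order that is an odd sum of two squares, and Muzychuk~\cite{muz} proved that no other order occurs. His proof starts from the observation that each antimorphism of such a graph fixes exactly one vertex. Cosets of permutation groups with this property are called exceptional. They also arise in arithmetic geometry, and have been studied in depth (see~\cite{gms,lp,glps}).

Poto\v{c}nik and \v{S}ajna~\cite{ps} took up the corresponding problem for $k$-uniform hypergraphs. For $k\in\{2^\ell,2^\ell+1\}$ and $n\equiv1\pmod{2^{\ell+1}}$ they found a necessary condition on $n$, which Gosselin~\cite{gos} showed to be sufficient (see also~\cite{gos2}). The congruence guarantees that an antimorphism still has a unique fixed vertex. Already for $k=3$ it leaves out half of the candidates, because regular self-complementary 3-uniform hypergraphs exist for all $n\equiv1,2\pmod4$ (see~\cite{ps-reg,kp}). The odd orders of the vertex-transitive ones are the same as for graphs~\cite{ps}. For even $n$, the paper~\cite{ps} provides examples of orders $2m$ and $(q+1)m$, where $m$ is an odd sum of two squares and $q\equiv1\pmod4$ is a prime power. We are not aware of any general necessary condition in the even case beyond $n\equiv2\pmod4$. For two-graphs, which form a well-studied class of 3-uniform hypergraphs, the doubly transitive self-complementary examples were classified in~\cite{ps-two}.

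In this paper we solve the problem for $k=3$, and for two-graphs at the same time. It turns out that exactly one family of orders was missing, namely $q(q-1)m$ with $q\equiv3\pmod4$. In particular, unlike in Muzychuk's theorem, the answer cannot be read off from the prime divisors of $n$ one at a time. For even $n$, an antimorphism fixes either no vertex or two vertices. Its number of fixed vertices minus one is therefore a virtual character with values $\pm1$ on a whole coset. We show that this leaves essentially one family of simple groups, $\PSL_2(q)$, which is responsible for the factors $q+1$ and $q(q-1)$.

Section~2 translates the problem into the language of permutation groups and collects the tools. The constructions are in Section~3 (Proposition~\ref{exist}). Section~4 deals with simple groups (Proposition~\ref{simple}). It is the only section that appeals to the classification, and it also uses data from the Atlas~\cite{atlas}. In Section~5 we reduce the general case to simple groups and obtain the main result, Theorem~\ref{main}, together with a bound on the number of possible orders (Corollary~\ref{density}).

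\section{Preliminaries}

All sets and groups are finite. We write $\Fix(g)$ for the set of fixed points of $g$, and $\fix(g)$ for its size. A \emph{$2$-element} is an element whose order is a power of two, and $g_2$ is the $2$-part of $g$.

\subsection{Hypergraphs and three sets of integers}

A \emph{$3$-graph} on $\Omega$ is a set of $3$-subsets of $\Omega$, called edges, and its \emph{order} is $|\Omega|$. It is a \emph{two-graph} if every $4$-subset contains an even number of edges. An \emph{antimorphism} is a permutation of $\Omega$ that exchanges edges and non-edges. A $3$-graph is \emph{self-complementary} if it has an antimorphism.

Let $\M$ be the set of odd positive integers in which every prime $p\equiv3\pmod4$ has even exponent. These are the odd sums of two squares. Put
\begin{align*}
\M^*&=\M\cup3\M\cup7\M\cup21\M,\\
\N&=2\M\ \cup\bigcup_{q\equiv1\,(4)}(q+1)\M\ \cup\bigcup_{q\equiv3\,(4)}q(q-1)\M,
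\end{align*}
where $q$ runs over prime powers. Both $\M$ and $\M^*$ are closed under products and under quotients that are integers, and $\M\N=\N$. Since $5$, $13$ and $41$ are primes, we have $2\M^*\subseteq\N$.

\subsection{Admissible actions}

Let $G$ act on $\Omega$, not necessarily faithfully, and let $H$ be a transitive subgroup of index two. We call the elements of $G\setminus H$ \emph{outer}. Every subgroup that is not contained in $H$, in particular every point stabilizer, contains an outer $2$-element. We say that $(G,H,\Omega)$ is \emph{admissible}, of \emph{degree} $|\Omega|$, if
\[
\fix(\sigma)\geq1\ \Longrightarrow\ \fix(\sigma^2)\leq2
\]
for each outer $2$-element $\sigma$.

\begin{lemma}\label{translate}
The order $n\geq3$ of a vertex-transitive self-complementary $3$-graph is the degree of an admissible triple.
\end{lemma}
\begin{proof}
Let $H$ consist of the automorphisms, and $G$ of the automorphisms and the antimorphisms. If $\fix(\sigma)\geq1$ and $\fix(\sigma^2)\geq3$, then $\sigma$ has three fixed points, or a fixed point and a $2$-cycle. So it fixes a $3$-subset and is not an antimorphism.
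\end{proof}

\begin{lemma}\label{inherit}
Let $(G,H,\Omega)$ be admissible.
\begin{enumerate}
\item If an outer $2$-element $\sigma$ fixes $a$ and normalizes $Y\leq H$, then the triple $(Y\gen\sigma,Y\gen{\sigma^2},a^Y)$ is admissible.
\item If $B$ is a block of $G$, then $(G_B,H_B,B)$ is admissible.
\item If $\Delta$ is a system of blocks of odd size, then $(G,H,\Delta)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from the definition. For (iii), a $2$-element that fixes a block of odd size fixes a point in it. Apply this to $\sigma$ and to $\sigma^2$.
\end{proof}

The next lemma is the Sylow argument of Muzychuk~\cite{muz}. We include a proof, since Lemma~\ref{orbits} needs it for actions that do not come from graphs.

\begin{lemma}\label{sylow}
Let $G$ act on a set $\Delta$ of odd size, with a transitive subgroup $H$ of index two. Assume that each outer $2$-element fixes exactly one point, and let $p$ be an odd prime. Then there are a $p$-subgroup $P\leq H$, an outer $2$-element $\sigma\in N_G(P)$, and $\delta\in\Fix(\sigma)$ such that $|\delta^P|$ is the $p$-part of $|\Delta|$.
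\end{lemma}
\begin{proof}
Consider triples $(P,\sigma,\delta)$ in which $P$ is a $p$-subgroup, $P_\delta$ is a Sylow $p$-subgroup of $G_\delta$, and $\sigma\in N_G(P)_\delta$ is an outer $2$-element. They exist by the Frattini argument in $G_\delta$. Choose one with $|P|$ maximal, and let $L=N_G(P)$. The orbit $\delta^L$ has odd size, since $\sigma$ has exactly one fixed point in it. By the Frattini argument, some outer $2$-element $\sigma'\in L$ normalizes a Sylow $p$-subgroup $P'$ of $L$. It fixes a point of $\delta^L$, and after conjugation in $L$ this point is $\delta$. As $P\leq P'$, maximality gives $P=P'$. Hence $P$ is a Sylow subgroup of $G$, and $|P:P_\delta|$ is the $p$-part of $|G:G_\delta|$.
\end{proof}

\begin{cor}[\cite{muz,ps}]\label{odd}
If an admissible triple has odd degree $n$, then $n\in\M$.
\end{cor}
\begin{proof}
Each outer $2$-element has one fixed point and no $2$-cycles. Therefore $|\delta^P|\equiv1\pmod4$ in Lemma~\ref{sylow}.
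\end{proof}

\begin{lemma}\label{even}
Let $(G,H,\Omega)$ be admissible of even degree $n$. Let $\sigma$ be an outer $2$-element that fixes a point $a$, and let $S$ be any Sylow $2$-subgroup containing $\sigma$. Then $n\equiv2\pmod4$, and $\Fix(\sigma)=\{a,b\}$ is the unique $S$-orbit of size two. Let $\chi:S\to\{\pm1\}$ be the sign of the action on $\{a,b\}$.
\begin{enumerate}
\item Let $\tau\in S\setminus H$. If $\chi(\tau)=1$, then $\Fix(\tau)=\Fix(\tau^2)=\{a,b\}$. Otherwise $\tau$ has no fixed point.
\item If $Y$ is subnormal in $G$, then $|a^Y|$ is even if and only if $\chi$ is nontrivial on $S\cap Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By parity $\fix(\sigma)=\fix(\sigma^2)=2$, so $n\equiv2\pmod4$. As $S$ fixes no point, it has an orbit of size two, and any such orbit is fixed pointwise by $\sigma^2$. Part (i) follows from admissibility. Part (ii) holds because $S\cap Y$ and $S_a\cap Y$ are Sylow $2$-subgroups of $Y$ and $Y_a$, respectively.
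\end{proof}

In the setting of Lemma~\ref{even} we call $\tau\in S\setminus H$ \emph{good} if $\chi(\tau)=1$.

\subsection{Characters on a coset}

The results of this subsection are used only in Section~4. Fix a maximal ideal $\mathfrak p$ containing $2$ in the ring of algebraic integers.

\begin{lemma}\label{char}
Let a $2$-element $\tau$ normalize a group $Y$, and let $f$ be a virtual character of $Y\gen\tau$ with values $\pm1$ on $Y\tau$. There is a unique $\tau$-invariant irreducible character $\theta_Y$ of $Y$ such that $f=\zeta\tilde\theta_Y$ on $Y\tau$, where $\tilde\theta_Y$ is an extension of $\theta_Y$ and $\zeta$ is a root of unity of $2$-power order. Moreover:
\begin{enumerate}
\item If $\theta_Y$ is trivial, then $f$ is constant on $Y\tau$. Otherwise its mean on $Y\tau$ is zero.
\item If $\tau$ normalizes $Z\leq Y$, then $\theta_Z$ is a constituent of $\theta_Y|_Z$.
\item The degree $\theta_Y(1)$ divides $|Y:C_Y(g)|$ for all $g\in Y\tau$.
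\item If $y\in Y$ has odd order and its class in $Y$ is $\tau$-stable, then $\theta_Y(y)\equiv1\pmod{\mathfrak p}$. In particular, $\theta_Y(1)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the standard Clifford theory of cyclic quotients~\cite{isaacs}. Choose one extension $\tilde\theta$ of each $\tau$-invariant irreducible character $\theta$ of $Y$. These are orthonormal with respect to the mean over $Y\tau$. On this coset, every irreducible character of $Y\gen\tau$ either vanishes or equals some $\tilde\theta$ times a root of unity of $2$-power order. Hence $f=\sum c_\theta\tilde\theta$ on $Y\tau$, where the $c_\theta$ are integers in a $2$-power cyclotomic field and $\sum|c_\theta|^2=1$. This equation is preserved by the Galois group, so all conjugates of $c_\theta$ have modulus at most one. By Kronecker's theorem, one $c_\theta$ is a root of unity and the others vanish. Parts (i) and (ii) follow from orthonormality.

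The class of $g\in Y\tau$ in $Y\gen\tau$ has size $|Y:C_Y(g)|$, and $\tilde\theta_Y(g)$ is a root of unity. So (iii) follows from the integrality of central characters. In (iv), some $g\in Y\tau$ centralizes $y$. Then $g_2\in Y\tau$, and modulo $\mathfrak p$ we have $\theta_Y(y)\equiv\tilde\theta_Y(yg_2)\equiv f(yg_2)\equiv1$.
\end{proof}

We write $\SL^+=\SL$ and $\SL^-=\mathrm{SU}$.

\begin{lemma}\label{tables}
Let $q$ be odd, let $Y$ be a central quotient of $\SL_3^\epsilon(q)$, $\SL_4^\epsilon(q)$ or $\Sp_4(q)$, and let $\tau$ be an automorphism of $Y$ of $2$-power order. Let $\theta$ be a nontrivial irreducible character of $Y$, which is unipotent in the last two cases. Then $\theta(y)$ is an even integer for some unipotent $y\in Y$ whose class is $\tau$-stable.
\end{lemma}
\begin{proof}
If $\theta(1)$ is even, take $y=1$. By the known character tables~\cite{sf,steinberg,nozawa,srin}, the remaining characters are as follows.
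\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Group&$\theta(1)$&Jordan type of $y$&$\theta(y)$\\
\hline
$\SL_3^\epsilon(q)$&$q^2+\epsilon q+1$&$(2,1)$&$\epsilon q+1$\\
&$q(q^2+\epsilon q+1)$, $q^3$&$(3)$&$0$\\
$\SL_4^\epsilon(q)$&$q(q^2+\epsilon q+1)$&$(2,1,1)$&$\epsilon q^2+q$\\
&$q^3(q^2+\epsilon q+1)$, $q^6$&$(3,1)$&$0$\\
$\Sp_4(q)$&$q(q^2+1)/2$, $q^4$&$(2,2)$, a suitable class&$0$\\
\hline
\end{tabular}
\end{center}
Automorphisms preserve Jordan types. Each of the types $(2,1)$, $(2,1,1)$, $(3,1)$ is a single class. Type $(3)$ consists of one or three classes, so one of them is $\tau$-stable. The two classes of type $(2,2)$ in $\Sp_4(q)$ have different sizes, so both are $\tau$-stable.
\end{proof}

\section{Constructions of vertex-transitive self-complementary two-graphs}

A \emph{signing} of $\Omega$ assigns a value $s(x,y)=s(y,x)\in\{\pm1\}$ to each pair of distinct points. The triples with $s(x,y)s(y,z)s(z,x)=-1$ form a two-graph~\cite{seidel}. Suppose that a permutation $g$ satisfies
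\begin{equation}\label{switch}
s(gx,gy)=\kappa\,e(x)e(y)\,s(x,y)\qquad(x\neq y)
\end{equation}
for some $\kappa\in\{\pm1\}$ and $e:\Omega\to\{\pm1\}$. Then $g$ is an automorphism of the two-graph if $\kappa=1$, and an antimorphism if $\kappa=-1$. We call $s$ \emph{reversible} if the permutations with $\kappa=1$ act transitively and there is a permutation with $\kappa=-1$. Below, $\eta$ is the quadratic character of $\F_q$.

\begin{lemma}\label{new}
If $q\equiv3\pmod4$ is a prime power, then $\Omega=\F_{q^2}\setminus\F_q$ has a reversible signing.
\end{lemma}
\begin{proof}
Write $\F_{q^2}=\F_q(\iota)$ with $\iota^2=-1$. Let $h(x)\in\F_q$ be the coefficient of $\iota$ in $x$, and let $\nu(x)=x^{q+1}$. Let $\psi$ be a complex character of $\F_{q^2}^*$ of order four. It is trivial on $\F_q^*$, because $4$ divides $q+1$, and $\psi^2=\eta\circ\nu$. For $x\in\Omega$ choose $r(x)\in\mathbb C$ with $r(x)^2=\eta(h(x))$, and put
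\[
w(x,y)=\frac{\psi(x-y)}{r(x)r(y)}\in\{\pm1,\pm i\}.
\]
This function is symmetric. Let $s(x,y)=1$ if $w(x,y)\in\{1,i\}$, and $s(x,y)=-1$ otherwise.

Let $gx=(ax+b)/(cx+d)$, with $a,b,c,d\in\F_q$ and $D=ad-bc\neq0$. Then
\[
gx-gy=\frac{D(x-y)}{(cx+d)(cy+d)},\qquad h(gx)=\frac{D\,h(x)}{\nu(cx+d)}.
\]
Hence $w(gx,gy)=u(x)u(y)w(x,y)$, where $u(x)=r(x)/\big(r(gx)\psi(cx+d)\big)$ satisfies $u(x)^2=\eta(D)$. So \eqref{switch} holds with $\kappa=\eta(D)$, and with $e=u$ or $e=u/i$.

The maps $x\mapsto a^2x+b$ have two orbits on $\Omega$, which are distinguished by $\eta(h(x))$. Given $x$, we can choose $g$ with $D=1$ and $\nu(cx+d)$ a nonsquare, and then $gx$ lies in the other orbit. Thus the maps with $\eta(D)=1$ act transitively.
\end{proof}

Apart from the use of Lemma~\ref{new}, the next proof combines classical constructions, and yields the orders that were found for $3$-graphs in~\cite{ps}.

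\begin{prop}\label{exist}
For each $n\in\M\cup\N$ there is a vertex-transitive self-complementary two-graph of order $n$.
\end{prop}
\begin{proof}
Any signing of one or two points is reversible. For $q\equiv1\pmod4$, choose a vector $v_x$ in each point $x$ of the projective line over $\F_q$, and take the Paley signing $\eta(\det(v_x,v_y))$. Each $g\in\mathrm{GL}_2(q)$ satisfies \eqref{switch} with $\kappa=\eta(\det g)$, so this signing is reversible. Together with Lemma~\ref{new}, this shows that $n=cm$, where $m\in\M$ and some set of size $c$ has a reversible signing $s_1$.

By~\cite{rao} there is a vertex-transitive self-complementary graph of order $m$. Let $s_2$ be $-1$ on its edges and $1$ on its non-edges. On the product of the two sets define
\[
s\big((x,u),(y,v)\big)=\begin{cases}s_1(x,y)&\text{if }x\neq y,\\ s_2(u,v)&\text{if }x=y.\end{cases}
\]
Let $g_1$ satisfy \eqref{switch} for $s_1$. Let $g_2$ be an automorphism of the graph if $\kappa=1$, and an antimorphism if $\kappa=-1$. Then $(g_1,g_2)$ satisfies \eqref{switch} for $s$, with the same $\kappa$ and with $e(x,u)=e(x)$. Hence $s$ is reversible.
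\end{proof}

\section{Admissible actions of simple groups}

Throughout this section, $(T\gen\sigma,T\gen{\sigma^2},\Gamma)$ is an admissible triple of even degree, where $T$ is a transitive nonabelian simple normal subgroup, and $\sigma$ is an outer $2$-element that fixes $a\in\Gamma$. Note that $|\Gamma|>2$.

\begin{prop}\label{simple}
One of the following holds.
\begin{enumerate}
\item $|\Gamma|\in2\M^*$.
\item $T\cong\PSL_2(q)$ with $q$ odd, $\sigma$ acts on $T$ as an element of $\PGL_2(q)\setminus\PSL_2(q)$, and $|\Gamma|\in\N$.
\end{enumerate}
\end{prop}

If no prime $r\equiv3\pmod4$ with $r>7$ divides $|T|$, then (i) holds by Lemma~\ref{even}. We call such groups \emph{small}, and \emph{assume for the rest of the section that $T$ is not small}.

Let $S$, $b$ and $\chi$ be as in Lemma~\ref{even}, and let $Q=S\cap T$. Then $\chi$ is nontrivial on $Q$. Consider the virtual character $f=\fix-1$. If $g\in T\sigma$, then $g_2\in T\sigma$ fixes zero or two points, and the odd part of $g$ acts trivially on these points. Hence
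\begin{equation}\label{twopart}
f(g)=f(g_2)\in\{\pm1\}\qquad(g\in T\sigma).
\end{equation}
Since $f=\chi$ on $Q\sigma$, the function $f$ is not constant on $T\sigma$. So the character $\theta_T$ of Lemma~\ref{char} is nontrivial. By Lemma~\ref{char}(iii), no element of $T\sigma$ centralizes $T$. That is, the automorphism induced by $\sigma$ is not inner.

\begin{lemma}\label{spor}
The group $T$ is neither alternating nor sporadic.
\end{lemma}
\begin{proof}
The modulus of $\tilde\theta_T(g)$ depends only on the automorphism that $g$ induces on $T$. In the present cases, therefore, the extensions of $\theta_T$ to $T.2=\mathrm{Aut}(T)$ have modulus one outside $T$.

Let $T=A_m$. Since $T$ is not small, $m\geq11$. Lemma~\ref{char}(iii), applied to a transposition, gives $\theta_T(1)\leq\binom m2$. By~\cite{rasala}, the nonlinear irreducible characters of $S_m$ of such degree correspond to the partitions $(m-1,1)$, $(m-2,2)$, $(m-2,1,1)$ and their conjugates. Their values on a transposition are, up to sign, $m-3$, $(m-3)(m-4)/2$ and $(m-2)(m-5)/2$. None of these is $1$.

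Twelve sporadic groups have outer automorphisms, and among them $J_2$ and $He$ are small. For the other ten, Lemma~\ref{char}(iii),(iv) and the sizes of the outer classes~\cite{atlas} show that $\theta_T(1)$ divides the number $d$ below.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$T$&$M_{12}$&$M_{22}$&$HS$&$J_3$&$McL$\\
$d$&$99$&$33$&$275$&$2565$&$14175$\\
\hline
$T$&$Suz$&$O'N$&$Fi_{22}$&$HN$&$Fi_{24}'$\\
$d$&$1053$&$41013$&$3861$&$21375$&$38367$\\
\hline
\end{tabular}
\end{center}
By~\cite{atlas}, only two nontrivial invariant irreducible characters remain. One has degree $99$ in $M_{12}$. It vanishes on the stable class $3A$, contrary to Lemma~\ref{char}(iv). The other has degree $429$ in $Fi_{22}$, and its extensions take the values $\pm79$ on the outer class $2D$.
\end{proof}

For groups of Lie type we use the standard structure theory~\cite{carter,gls}. Let $B=UA$ be a Borel subgroup of $T$, where $U$ is unipotent and $A$ is a Cartan subgroup. Let $\Pi$ be the set of simple roots of the $BN$-pair, and let $U_\alpha$ be the root subgroups. For $J\subseteq\Pi$, let $P_J$ and $P_J^-$ be the standard parabolic subgroup and its opposite, and put $Y_J=\gen{U_{\pm\alpha}:\alpha\in J}$.

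\begin{lemma}\label{two}
The group $T$ is not of Lie type in characteristic two.
\end{lemma}
\begin{proof}
Suppose it is. The groups $\Sp_4(2)'$, $G_2(2)'$, $F_4(2)$ and ${}^2F_4(2)'$ are small, and $\Sp_{2m}(2)$ with $m\geq3$ has no outer automorphism. In all other cases $U$ is generated by the $U_\alpha$ with $\alpha\in\Pi$ (see~\cite{howlett}). Diagonal automorphisms have odd order. By Sylow's theorem in $\mathrm{Aut}(T)$ we may therefore assume that $Q=U$, and that some $\rho\in U\sigma$ induces a product of standard field and graph automorphisms.

As $\chi$ is nontrivial on $U$, there are $\alpha\in\Pi$ and $u\in U_\alpha$, possibly $u=1$, such that $\tau=u\rho$ is good. Let $J$ be the $\rho$-orbit of $\alpha$. Then $\tau$ normalizes $O_2(P_J)$ and $O_2(P_J^-)$. Each of these two groups lies together with $\tau$ in a Sylow $2$-subgroup, so it preserves $\Fix(\tau)=\{a,b\}$ by Lemma~\ref{even}. If $J\neq\Pi$, they generate $T$, which contradicts $|\Gamma|>2$.

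Hence $\rho$ is transitive on $\Pi$. Suzuki groups have outer automorphism groups of odd order, so $T$ is $\PSL_2(q)$, $\mathrm{PSU}_3(q)$, $\PSL_3(q)$ or $\Sp_4(q)$. Suppose that $1\neq x\in C_A(\rho)$. Then $x$ normalizes $S=U\gen\rho$, so it preserves $\{a,b\}$ and $\chi$. On each $U_\alpha/U_\alpha'$ with $\alpha\in\Pi$, it acts as multiplication by a field element. Since $x$ does not centralize $U$, this element differs from $1$ for some $\alpha$, and then for all $\alpha\in\Pi$ because $x$ commutes with $\rho$. This forces $\chi$ to be trivial on all these $U_\alpha$, a contradiction.

Write $q=2^{e2^j}$ with $e$ odd. Then $C_A(\rho)$ has a subgroup of order $2^e-1$. It consists of the elements $\mathrm{diag}(t,t^{-1})$ or $\mathrm{diag}(t,1,t^{-1})$ with $t\in\F_{2^e}^*$ in the first three cases, and it is a Cartan subgroup of $C_T(\rho)={}^2B_2(2^e)$ in the last case. Thus $e=1$. Every odd prime divisor $r$ of $|T|$ divides $q^{12}-1$, so the order of $2$ modulo $r$ divides $3\cdot2^{j+2}$. If $r\equiv3\pmod4$, this order divides $6$, and $r\in\{3,7\}$. So $T$ is small, a contradiction.
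\end{proof}

From now on $T$ is of Lie type in odd characteristic $p$. It is not a Ree group, since $|\mathrm{Out}(T)|$ is even. The coset $T\sigma$ contains an element that induces a product of diagonal, field and graph automorphisms. Let $\tau\in T\sigma$ be its $2$-part. Then $\tau$ normalizes $U$ and $A$, and permutes $\Pi$. For an orbit $I$ of $\tau$ on $\Pi$, one of the following holds:
\begin{itemize}
\item[(a)] $Y_I$ is a central product of $k=|I|\leq2$ copies of $\SL_2(q')$ or $\PSL_2(q')$, which are permuted transitively by $\tau$;
\item[(b)] $Y_I$ is a central quotient of $\SL_3^\epsilon(q)$;
\item[(c)] $Y_I=T=G_2(q)$ and $p=3$.
\end{itemize}
In case (c), some element of $T\tau$ centralizes a subgroup ${}^2G_2(q_0)$, where $q=q_0^{2^j}$ for some $j\geq0$. All classes of $T$ that meet this subgroup are $\tau$-stable.

\begin{lemma}\label{borel}
The function $f$ is constant on $B\tau$.
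\end{lemma}
\begin{proof}
If $u\in U$ and $g\in A\tau$, then $(ug)_2$ and $g_2$ are conjugate, by Sylow's theorem in $U\gen{g_2}$. So $f(ug)=f(g)$ by \eqref{twopart}. It remains to show that the linear character $\lambda=\theta_A$ is trivial. Note that $\lambda(x)=f(x\tau)/f(\tau)=\pm1$ for $x\in A$. The group $A$ is generated by the subgroups $A\cap Y_I$, where $I$ runs over the orbits of $\tau$. Suppose that $\lambda$ is nontrivial on $A\cap Y_I$, and let $\theta=\theta_{Y_I}$. By Lemma~\ref{char}(ii), the restriction of $\theta$ to $B\cap Y_I$ contains the inflation of $\lambda$. In particular, $\theta$ is nontrivial.

In case (a), $\theta$ is a product of irreducible characters of the $k$ factors. The character $\theta_1$ of the first factor is a constituent of the principal series of $\SL_2(q')$ that is induced from the quadratic character. So it has degree $(q'+1)/2$, and its values on the two nontrivial unipotent classes are $(1\pm\sqrt{\epsilon q'})/2$, where $q'\equiv\epsilon\pmod4$ and $\epsilon=\pm1$. These values differ and $\theta_1$ is $\tau^k$-invariant, so both classes are $\tau^k$-stable. Let $y$ lie in either class. Lemma~\ref{char}(iv), applied to $y$ if $k=1$ and to $yy^\tau$ if $k=2$, gives $\theta_1(y)^k\equiv1$, and hence $\theta_1(y)\equiv1\pmod{\mathfrak p}$. This is impossible, because the two values add up to $1$.

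Case (b) is excluded by Lemmas~\ref{tables} and~\ref{char}(iv).

In case (c), $\theta$ lies in the Lusztig series of an involution, whose centralizer is $\mathrm{SO}_4^+(q)$. So $q^4+q^2+1$ divides $\theta(1)$. Let $r$ be a prime divisor of $q_0^2-q_0+1$. Then $q_0$ has order $6$ modulo $r$, so $r$ does not divide $q^2-1$. As $|T|=q^6(q^2-1)^2(q^4+q^2+1)$, the character $\theta$ has $r$-defect zero. Thus it vanishes on the elements of order $r$ in ${}^2G_2(q_0)$, contrary to Lemma~\ref{char}(iv).
\end{proof}

\begin{lemma}\label{rankone}
We have $T\cong\PSL_2(q)$.
\end{lemma}
\begin{proof}
Suppose not. Let $J\subseteq\Pi$ be a minimal $\tau$-stable set such that $f$ is not constant on $P_J\tau$. By Lemma~\ref{borel}, $J\neq\emptyset$. For a $\tau$-stable $I\subseteq J$, let $o(I)$ be the number of $\tau$-orbits on $J\setminus I$, and let $\pi_I$ be the permutation character of $P_J\gen\tau$ on the $P_J$-conjugates of $P_I$. Let $\mathrm{St}_J$ be the Steinberg character of the Levi subgroup, inflated to $P_J$. By the Solomon--Tits theorem and the Hopf trace formula, the function
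\[
\xi=\sum_I(-1)^{o(I)}\pi_I
\]
agrees on $P_J\tau$, up to a constant sign, with an extension of $\mathrm{St}_J$. The mean of $f\pi_I$ on $P_J\tau$ equals the mean of $f$ on $P_I\tau$. This is $f(\tau)$ if $I\neq J$, and $0$ if $I=J$. Since $\sum_I(-1)^{o(I)}=0$, the mean of $f\xi$ is $-f(\tau)\neq0$. Therefore $\theta_{P_J}=\mathrm{St}_J$. This character vanishes on the nontrivial unipotent elements of $Y_J$, so Lemma~\ref{char}(iv) shows that
\begin{equation}\label{nostable}
\text{no nontrivial unipotent element of $Y_J$ has a $\tau$-stable class in $P_J$.}
\end{equation}

Let $I\subseteq J$ be an orbit. Cases (b) and (c) contradict \eqref{nostable}, as we see by taking a transvection or an element of order three in ${}^2G_2(q_0)$. So (a) holds. An element $x\in A$ multiplies each $U_\alpha$, $\alpha\in I$, by a scalar from $\F_{q'}$. It swaps the two nontrivial unipotent classes of the corresponding factor if and only if this scalar is a nonsquare. If exactly one of the $k$ scalars is a nonsquare, then either $\tau^k$ or $(x\tau)^k$ preserves both classes of the first factor. For $y$ in one of these classes, $y$ or $yy^{\tau'}$, with the appropriate $\tau'\in\{\tau,x\tau\}$, then contradicts \eqref{nostable}.

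We look for such an element of the form $x=h_\beta(t)$, where $\beta\in\Pi$ is adjacent to $I$ and $t$ generates the multiplicative group of the relevant field.
\begin{itemize}
\item Let $T$ be untwisted and $I=\{\alpha\}$. We need an odd Cartan integer $\gen{\alpha,\beta^\vee}$. One exists unless $\alpha$ is the long simple root of $C_m$, $m\geq2$.
\item Let $T$ be untwisted and $|I|=2$. We need $\beta$ adjacent to exactly one root of $I$. One exists unless $I$ is the fork of $D_m$, $m\geq3$, where $D_3=A_3$.
\item Let $T$ be twisted and $I=\{\alpha\}$. Then $\alpha$ and $\beta$ represent orbits of sizes $i$ and $j$ in the untwisted diagram, and $q'=q^i$. The scalar is a Galois conjugate of $t^{-1}$ if $j\leq i$, and the norm of $t^{-1}$ if $j>i$. It is a nonsquare in $\F_{q'}$ unless $(i,j)=(2,1)$. So a suitable $\beta$ exists unless $\alpha$ represents the fork of ${}^2D_m$, $m\geq3$.
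\end{itemize}
At most one orbit of $\tau$ is exceptional in this sense, so $J$ is that orbit. Let $J'$ be obtained from $J$ by adding its unique neighbour. Then $Y_{J'}$ is a central quotient of $\Sp_4(q)$ or $\SL_4^\epsilon(q)$. By Lemma~\ref{char}(ii), $\theta_{Y_J}$ is the Steinberg character of $Y_J$, and so $\theta_{Y_{J'}}$ is nontrivial. By Lemmas~\ref{borel} and~\ref{char}(ii), the restriction of $\theta_{Y_{J'}}$ to $B\cap Y_{J'}$ has a trivial constituent, so $\theta_{Y_{J'}}$ is unipotent. Lemmas~\ref{tables} and~\ref{char}(iv) now contradict each other.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{simple}]
By the classification of finite simple groups and Lemmas~\ref{spor}, \ref{two} and~\ref{rankone}, we have $T=\PSL_2(q)$ with $q$ odd. As $T$ is not small, $q\geq11$. Let $q\equiv\epsilon\pmod4$ with $\epsilon=\pm1$, and let $K=T_a$. By Dickson's list~\cite[II.8.27]{huppert}, a subgroup of $T$ with cyclic Sylow $2$-subgroups is cyclic, or dihedral of twice odd order, or contained in a Borel subgroup.

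\medskip\noindent\textbf{Case 1.} Let $\sigma$ act as an element of $\PGL_2(q)$. Then $S$ induces a dihedral Sylow $2$-subgroup of $\PGL_2(q)$. Half of the elements of $Q\sigma$ induce reflections, and the other half induce generators of the group of rotations. If an element induces a reflection, then its square centralizes the transitive group $T$, so the element is not good. Since half of $Q\sigma$ is good, the good elements are exactly those that induce rotations.

Hence $\sigma$ centralizes a cyclic subgroup $C\leq T$ of order $(q-\epsilon)/2$, and $\chi$ is trivial on $O_2(C)$, which has index two in $Q$. As $C$ preserves $\Fix(\sigma)=\{a,b\}$, we get $C\leq K$, and $O_2(C)$ is a Sylow $2$-subgroup of $K$. The order of $C$ is even and at least six. So either $K=C$, or $\epsilon=1$ and $K$ lies in a Borel subgroup. In the latter case $C$ acts irreducibly on the unipotent radical, so $K$ is $C$ or the whole Borel subgroup. Thus $|\Gamma|=q(q-1)$ if $\epsilon=-1$, and $|\Gamma|\in\{q+1,q(q+1)\}$ if $\epsilon=1$. This gives (ii).

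\medskip\noindent\textbf{Case 2.} Otherwise $\sigma$ involves a field automorphism of even order. Then $q$ is a square, so $q\equiv1\pmod8$ and $q(q+1)\in2\M$. The group $N_T(A)\gen\tau$ has odd index in $T\gen\sigma$. After conjugation we may assume that it contains $S$, and that $\tau\in S$. By Lemma~\ref{borel}, $\chi$ is trivial on $O_2(A)$. This cyclic group has order at least four and index two in $Q$, so it is a Sylow $2$-subgroup of $K$.

It follows that $K=E\rtimes(A\cap K)$, where $E$ is a possibly trivial $p$-group on which $O_2(A)$ acts fixed-point-freely. Hence $|E|\equiv1\pmod4$, and $|E|\in\M$. Since $\sigma$ normalizes $A$, the odd number $|a^A|$ lies in $\M$, by Lemma~\ref{inherit}(i) and Corollary~\ref{odd}. Now $|\Gamma||E|=q(q+1)|a^A|$ yields $|\Gamma|\in2\M$.
\end{proof}

\section{The orders of vertex-transitive self-complementary $3$-graphs}

Lemma~\ref{inherit}(iii) fails for blocks of even size. An example is the rotation group of the cube, acting on the six faces, with the three pairs of opposite faces as blocks. The next lemma shows that, for orbits of normal subgroups, only a factor three can be lost in this way.

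\begin{lemma}\label{orbits}
Let $(G,H,\Omega)$ be admissible, and let $N\leq H$ be a normal subgroup of $G$ with orbits of even size. Then the number of $N$-orbits lies in $\M\cup3\M$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of $N$-orbits. By Lemma~\ref{even}, $|\Delta|$ is odd and each orbit has size $2$ modulo $4$. An outer $2$-element can be made good by conjugation and by multiplication with an element of $S\cap N$. Its square then has fixed points in every $N$-orbit that it preserves, and $b\in a^N$. So each outer $2$-element fixes exactly one point of $\Delta$.

Suppose that a prime $p\equiv3\pmod4$ with $p>3$ has odd exponent in $|\Delta|$. Take $P,\sigma,\delta$ from Lemma~\ref{sylow}. Since $|\delta^P|\equiv3\pmod4$, the set $F$ of points of $\delta^P$ that are fixed by $\sigma^2$ has more than one element. By Glauberman's lemma~\cite[Corollary~13.9]{isaacs}, the group $C=C_P(\sigma^2)$ is transitive on $F$. Hence $|F|\geq p$.

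The group $N\gen{\sigma^2}$ is normal in $NC\gen\sigma$ and acts trivially on $F$. Let $R$ be a Sylow $2$-subgroup of $N\gen\sigma$, and let $R_0=R\cap H$. By the Frattini argument, the normalizer $L$ of $R_0$ in $NC\gen\sigma$ is transitive on $F$. The group $R\leq L$ has an orbit $X_0\subseteq\delta$ of size two. As $R\cap N$ has no fixed point, some outer $\tau\in R$ fixes $X_0$ pointwise.

The images of $X_0$ under $L$ are orbits of $R_0$. They form a family $\mathcal X$ of at least $p$ disjoint pairs. By admissibility, $\tau^2\in R_0$ swaps the two points of each pair in $\mathcal X\setminus\{X_0\}$. Conjugating by $L$, we obtain for each $X\in\mathcal X$ an element $z_X\in R_0$ that swaps all pairs except $X$.

Take $X\in\mathcal X\setminus\{X_0\}$. Then $X^\tau\neq X$, because $\tau^2$ moves the points of $X$. Take $X'\in\mathcal X\setminus\{X_0,X,X^\tau\}$. The element $v=z_Xz_{X'}$ swaps the points of $X$, and fixes $X_0$ and $X^\tau$ pointwise. So the outer $2$-element $v\tau$ fixes $X_0$ pointwise, and its square fixes $X_0\cup X$ pointwise. This contradicts admissibility.
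\end{proof}

\begin{prop}\label{necessary}
If an admissible triple $(G,H,\Omega)$ has even degree $n$, then $n\in\N$.
\end{prop}
\begin{proof}
We use induction on $n$, and may assume that $n>2$. The kernel of the action then lies in $H$, so we may assume that $G$ is faithful. If there is a block of odd size $m>1$, then $m\in\M$ and $n/m\in\N$, by Lemma~\ref{inherit}, Corollary~\ref{odd} and induction. Hence we may assume that every nontrivial normal subgroup of $G$ has orbits of even size.

Let $\sigma,a,b,S,\chi$ be as in Lemma~\ref{even}, and let $N\leq H$ be a minimal normal subgroup of $G$. By Lemma~\ref{orbits},
\begin{equation}\label{enough}
|a^N|\in2\M^*\ \Longrightarrow\ n\in2\M^*\subseteq\N.
\end{equation}
If $N$ is abelian, then it is a $2$-group and $|a^N|=2$, so we are done. Let $N=T_1\times\dots\times T_k$, where the $T_i$ are nonabelian simple groups.

\medskip\noindent\textbf{Case 1.} Assume that the odd part of $|a^{T_i}|$ lies in $\M^*$ whenever $\sigma$ normalizes $T_i$. Let $K_i=(T_i)_a$, and let $R_i$ be the projection of $N_a$ to $T_i$. Then $K_i$ is normal in $R_i$. The index $|R_i:K_i|$ divides $|a^{T_i}|$, and hence $n$, so it is not divisible by four. Thus $R_i/K_i$ has a unique subgroup $O_i/K_i$ of odd order and index at most two.

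The group $O=\prod O_i$ is normalized by $\sigma$, and $|a^O|$ is odd. So $|a^O|\in\M$, by Lemma~\ref{inherit}(i) and Corollary~\ref{odd}. Since $ON_a\leq\prod R_i$, the index $|ON_a:O|$ is a power of two. Therefore $|a^N|$ has the same odd part as
\[
|a^O|\prod_{i=1}^k|T_i:O_i|.
\]
The factors that are not normalized by $\sigma$ lie in cycles of even length, so together they contribute a square. If $\sigma$ normalizes $T_i$, then $|T_i:O_i|=|a^{T_i}|/|a^{O_i}|$, and $|a^{O_i}|\in\M$ as before. Hence $|a^N|\in2\M^*$, and \eqref{enough} applies.

\medskip\noindent\textbf{Case 2.} Assume that $\sigma$ normalizes $T=T_1$, and that the odd part of $|a^T|$ is not in $\M^*$. By Lemma~\ref{inherit}(i), Corollary~\ref{odd} and Proposition~\ref{simple}, we have $|a^T|\in\N$ and $T\cong\PSL_2(q)$, and $\sigma$ acts on $T$ as an element of $\PGL_2(q)\setminus\PSL_2(q)$.

Put $Q_i=S\cap T_i$. There is $t\in Q_1$ such that $t\sigma$ induces an involution on $T$. For each $c\in S\cap C_H(T)$, the square of $ct\sigma$ centralizes $T$. If it fixed $a$, it would fix all of $a^T$, so $ct\sigma$ is not good. Comparing with $c=1$, we see that
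\begin{equation}\label{central}
\chi\text{ is trivial on }S\cap C_H(T).
\end{equation}

Suppose first that $k=1$. Then $C_H(T)$ is normal in $G$, and its orbits have odd size by \eqref{central} and Lemma~\ref{even}(ii). So $C_H(T)=1$. As $\mathrm{Out}(T)$ is abelian, we get $G'\leq H\cap TC_G(T)=T$. Thus $G$ induces a transitive abelian group on the $T$-orbits, and $\sigma$ preserves all of them. Each has size $2$ modulo $4$, so each contains two fixed points of $\sigma^2$. Hence $T$ is transitive, and $n=|a^T|\in\N$.

Now let $k>1$, and let $\Omega_j$ be the set of points whose $T_j$-orbit has even size. By \eqref{central} and Lemma~\ref{even}(ii), the point $a$ lies in $\Omega_1$ and in no other $\Omega_j$. By transitivity, $\Omega_1,\dots,\Omega_k$ is a system of blocks of even size, and $|\Omega_1|\in\N$ by induction. Also $k$ is odd and $b\in\Omega_1$. It remains to show that the action on these blocks is admissible, since then $k\in\M$ by Corollary~\ref{odd}.

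Let $\tau$ be an outer $2$-element. After conjugation and multiplication by an element of $Q_1$, we may assume that $\tau$ is good. Suppose that $\tau^2$ preserves $\Omega_j$ for some $j\neq1$. It has no fixed point there, and $|\Omega_j|\equiv2\pmod4$, so $\tau$ does not preserve $\Omega_j$. Let $Q=\prod Q_i$. The group $Q_j$ has no fixed point in $\Omega_j$. So the $2$-group $Q\gen{\tau^2}$ has an orbit $\{x,y\}\subseteq\Omega_j$ of size two, and some $u\in Q_j$ swaps $x$ and $y$.

The stabilizer $Q_x$ is a Sylow $2$-subgroup of $N_x$. For $i\neq j$ the orbit $x^{T_i}$ has odd size, so $Q_i$ fixes $x$ and $y$. By \eqref{central}, the element $u\tau$ is good. In
\[
(u\tau)^2=u\cdot\tau u\tau^{-1}\cdot\tau^2
\]
the first and the last factor swap $x$ and $y$, while the middle one lies in some $Q_i$ with $i\neq j$. So $(u\tau)^2$ fixes $a$, $b$, $x$ and $y$, a contradiction. Hence $\tau^2$ preserves only the block $\Omega_1$, as required.
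\end{proof}

\begin{thm}\label{main}
For a positive integer $n$ the following are equivalent.
\begin{enumerate}
\item There is a vertex-transitive self-complementary $3$-uniform hypergraph of order $n$.
\item There is a vertex-transitive self-complementary two-graph of order $n$.
\item We have $n=cm$, where $m$ is an odd sum of two squares, and $c$ equals $1$, or $2$, or $q+1$ for a prime power $q\equiv1\pmod4$, or $q(q-1)$ for a prime power $q\equiv3\pmod4$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (iii) says that $n\in\M\cup\N$. It implies (ii) by Proposition~\ref{exist}, and (ii) implies (i). Finally, (iii) holds for $n\leq2$, and for $n\geq3$ it follows from (i) by Lemma~\ref{translate}, Corollary~\ref{odd} and Proposition~\ref{necessary}.
\end{proof}

\begin{exa}
Among the integers $n\equiv2\pmod4$ below $100$, exactly $22$, $46$, $66$, $86$ and $94$ fail to be orders. The first values of $q(q-1)$ with $q\equiv3\pmod4$ are $6=5+1$, $42=41+1$, $110=109+1$, $342=9(37+1)$ and $506=2\cdot11\cdot23$. As $505$ is not a prime power, $506$ is the smallest order that is not of the form $m$, $2m$ or $(q+1)m$ in Theorem~\ref{main}.
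\end{exa}

The orders of regular self-complementary $3$-graphs have density $1/2$. Almost none of them admits a vertex-transitive example.

\begin{cor}\label{density}
The number of orders $n\leq x$ of vertex-transitive self-complementary $3$-graphs is $O(x\log\log x/\sqrt{\log x})$.
\end{cor}
\begin{proof}
By Landau's theorem, $\M$ has $O(y/\sqrt{\log2y})$ elements up to $y\geq1$. The number of values $c\leq z$ in Theorem~\ref{main}(iii) is $O(z/\log z)$. So the reciprocals of those with $c\leq\sqrt x$ sum to $O(\log\log x)$, and their contribution is within the stated bound. The values $c>\sqrt x$ with $2^{j-1}\leq x/c<2^j$ contribute $O(x/(\sqrt j\log x))$. The sum over $j\leq\log_2x$ is $O(x/\sqrt{\log x})$.
\end{proof}

For $4$-uniform hypergraphs, the results of~\cite{ps,gos} cover the orders $n\equiv1\pmod8$. The following case is not treated by our methods.

\begin{openproblem}
For which $n\equiv2,3\pmod8$ is there a vertex-transitive self-complementary $4$-uniform hypergraph of order $n$?
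\end{openproblem}

\begin{thebibliography}{99}
\bibitem{carter} R.~W. Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley, 1985.
\bibitem{atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, R.~A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.
\bibitem{gls} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{gos} S. Gosselin, Vertex-transitive self-complementary uniform hypergraphs of prime order, Discrete Math. 310 (2010) 671--680.
\bibitem{gos2} S. Gosselin, Vertex-transitive $q$-complementary uniform hypergraphs, Electron. J. Combin. 18 (2011) \#P100.
\bibitem{glps} R.~M. Guralnick, C.~H. Li, C.~E. Praeger, J. Saxl, On orbital partitions and exceptionality of primitive permutation groups, Trans. Amer. Math. Soc. 356 (2004) 4857--4872.
\bibitem{gms} R.~M. Guralnick, P. M\"uller, J. Saxl, The rational function analogue of a question of Schur and exceptionality of permutation representations, Mem. Amer. Math. Soc. 162 (2003).
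\bibitem{howlett} R.~B. Howlett, On the degrees of Steinberg characters of Chevalley groups, Math. Z. 135 (1974) 125--135.
\bibitem{huppert} B. Huppert, Endliche Gruppen I, Springer, 1967.
\bibitem{isaacs} I.~M. Isaacs, Character Theory of Finite Groups, Academic Press, 1976.
\bibitem{kp} M. Knor, P. Poto\v{c}nik, A note on 2-subset-regular self-complementary 3-uniform hypergraphs, arXiv:0804.3541.
\bibitem{lp} C.~H. Li, C.~E. Praeger, On partitioning the orbitals of a transitive permutation group, Trans. Amer. Math. Soc. 355 (2003) 637--653.
\bibitem{muz} M. Muzychuk, On Sylow subgraphs of vertex-transitive self-complementary graphs, Bull. London Math. Soc. 31 (1999) 531--533.
\bibitem{nozawa} S. Nozawa, On the characters of the finite general unitary group $U(4,q^2)$, J. Fac. Sci. Univ. Tokyo Sect. IA 19 (1972) 257--293.
\bibitem{ps-two} P. Poto\v{c}nik, M. \v{S}ajna, Self-complementary two-graphs and almost self-complementary double covers, European J. Combin. 28 (2007) 1561--1574.
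\bibitem{ps} P. Poto\v{c}nik, M. \v{S}ajna, Vertex-transitive self-complementary uniform hypergraphs, European J. Combin. 30 (2009) 327--337.
\bibitem{ps-reg} P. Poto\v{c}nik, M. \v{S}ajna, The existence of regular self-complementary 3-uniform hypergraphs, Discrete Math. 309 (2009) 950--954.
\bibitem{rao} S.~B. Rao, On regular and strongly-regular self-complementary graphs, Discrete Math. 54 (1985) 73--82.
\bibitem{rasala} R. Rasala, On the minimal degrees of characters of $S_n$, J. Algebra 45 (1977) 132--181.
\bibitem{seidel} J.~J. Seidel, A survey of two-graphs, in: Colloquio Internazionale sulle Teorie Combinatorie, Tomo I, Accad. Naz. Lincei, 1976, 481--511.
\bibitem{sf} W.~A. Simpson, J.~S. Frame, The character tables for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$, Canad. J. Math. 25 (1973) 486--494.
\bibitem{srin} B. Srinivasan, The characters of the finite symplectic group $Sp(4,q)$, Trans. Amer. Math. Soc. 131 (1968) 488--525.
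\bibitem{steinberg} R. Steinberg, The representations of $GL(3,q)$, $GL(4,q)$, $PGL(3,q)$, and $PGL(4,q)$, Canad. J. Math. 3 (1951) 225--235.
\end{thebibliography}
\end{document}
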